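\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{flushleft}\Large\textbf{ACCRETION OF HOLOGRAPHIC DARK ENERGY WITH FULL BACKREACTION: LOCKING OF THE BLACK HOLE MASS TO THE HORIZON RADIUS OF THE UNIVERSE}\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study spherical accretion of holographic dark energy onto a black hole with the full Einstein equations, taking the dark energy to move together with the dark matter. Neither stationarity nor self-similarity is assumed. Let $M$ be the mass of the hole, $R_h$ the radius of the event horizon of the universe and $c$ the holographic parameter. For a class of initial data with two free functions we prove that, whenever $c>1/4$, the ratio $M/R_h$ tends to a positive constant $\mu$ and $\dot M\to(c-1)\mu$. The hole therefore grows without bound for $c>1$, while for $c<1$ it disappears exactly at the Big Rip. The threshold $c=1/4$ is sharp: at that value a logarithmic correction appears, and below it $M\propto R_h^{(2+c)/(3-3c)}$ at late times. The apparent horizon of the hole never merges with the cosmic one. Finally, for a cold fluid that initially obeys the null energy condition, the generalized second law holds if and only if $c\ge1$.
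\\\\
Key words: Black hole accretion, holographic dark energy, backreaction, self-similarity, thermodynamics.
\end{abstract}

\section{Introduction}

The expansion of the universe is accelerating (Riess et al. 1998; Perlmutter et al. 1999), and within general relativity this calls for a dark energy with negative pressure. One candidate comes from the requirement that a region contain no more vacuum energy than a black hole (BH) of the same size (Cohen et al. 1999). In the holographic dark energy (HDE) model of Li (2004) that size is the radius of the cosmic event horizon. With Newton's constant and the speed of light equal to one,
\begin{equation}\label{hde}
\rho_D=\frac{3c^2}{8\pi R_h^2},\qquad R_h=a\int_t^{t_f}\frac{dt}{a},
\end{equation}
where $a$ is the scale factor, $t_f\le\infty$ is the end of cosmic time and $c>0$ is a constant.

Consider a flat universe containing HDE and dust. Put $H=\dot a/a$ and
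\[
\nu=HR_h,\qquad \tau=\int_{t_0}^t\frac{dt}{R_h}.
\]
The HDE density parameter is $c^2/\nu^2$, so $\nu>c$. Equation (\ref{hde}), energy conservation and the Friedmann equation give
\begin{equation}\label{bg}
\dot R_h=\nu-1,\qquad
-8\pi p=2\dot H+3H^2=\frac{c^2}{R_h^2}\Big(1+\frac2\nu\Big),
\end{equation}
\begin{equation}\label{nu}
\frac{d\nu}{d\tau}=-\frac12(\nu^2-c^2)\Big(1+\frac2\nu\Big).
\end{equation}
Since $R_h/a\propto e^{-\tau}$, the limit $t\to t_f$ is $\tau\to\infty$. In this limit $\nu$ decreases exponentially to $c$, and $R_he^{(1-c)\tau}$ tends to a positive constant. For $c\ge1$ we have $t_f=\infty$. For $c<1$ the HDE becomes phantom and $t_f$ is a finite Big Rip time.

The theory of spherical accretion goes back to Bondi (1952) and Michel (1972). Babichev et al. (2004, 2013) applied it to dark energy as a stationary test fluid and obtained $\dot M=4\pi AM^2(\rho+p)$, with $A$ a constant. Inserting the cosmic density and pressure makes $1/M-AH$ constant. In that approximation a small hole reaches a finite mass if $c>1$, and all holes shrink as $M\simeq R_h/(Ac)$ if $c<1$.

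Biswas, Mazumder and Chakraborty (2010) treated HDE on a static BH metric. They found $\dot M=4\pi u^2(\rho+p)$, where $u$ is the radial velocity, and concluded that the evolution of the mass is governed by $R_h$ and not by the size of the hole. However, their formula is written in units in which the BH radius is one, and the factor $M^2$ returns when the units are restored. A fixed metric also cannot describe a hole whose mass changes on a Hubble time.

Attempts to include the cosmic expansion have given conflicting answers. Sun (2008) found that in a phantom universe the mass vanishes before the Big Rip. Gao et al. (2008, 2011) gave exact solutions in which the BH and cosmic apparent horizons merge and leave a naked singularity. Maeda et al. (2008) assumed self-similarity and constructed numerically holes that grow as fast as the Hubble radius, for $p=w\rho$ with $-1<w<-1/3$. The review of Carr et al. (2010) left open the existence of shrinking phantom counterparts. More recent work includes exact embeddings with no radial influx (Cadoni et al. 2026), mass growth in linearized gravity (Croker et al. 2026) and the proposal that apparent horizons become comoving (Faraoni and Rinaldi 2026).

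Here we determine the late-time solution of the initial value problem for HDE that moves with the dark matter. This is dark energy with zero sound speed, as studied by Creminelli et al. (2010), Lim et al. (2010) and Marra and P\"a\"akk\"onen (2012). The metric is of the type found by Lema\^itre (1933), and Gao et al. (2011) used its subcase with flat spatial slices. We use gravitationally bound shells instead. We prove that for $c>1/4$ the flow is attracted to a self-similar one, so that $M$ becomes proportional to $R_h$ whatever the size of the hole. We also find the laws that replace this for $c\le1/4$. To our knowledge the attractor, the threshold and these laws are new.

Section 2 derives the evolution of the mass, and its main outcome is Result 2. Section 3 treats the thermodynamics, and Section 4 discusses the results and their limits.

\section{Equations governing the accretion of HDE on a dynamical non-rotating BH}

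A dot denotes $\partial_t$ and a prime denotes $\partial_r$. The letter $C$ stands for positive constants that may change from line to line, and $X\asymp Y$ means that $X/Y$ lies between two positive constants at late times.

\medskip\noindent{\bf (I) Field equations and initial data:}

We take the HDE to be a perfect fluid, conserved separately from the dust and having the same four-velocity. Dust follows geodesics, so the Euler equation of the HDE forces its spatial pressure gradient to vanish. The pressure is therefore a function of the comoving time alone, and it equals its value (\ref{bg}) far from the hole. The density is not homogeneous. Throughout, $H$, $R_h$ and $\nu$ refer to the distant universe.

In spherical symmetry the metric is
\begin{equation}\label{metric}
ds^2=-dt^2+\frac{R'^2}{1-k(r)}\,dr^2+R^2d\Omega^2 ,
\end{equation}
and the Einstein equations reduce to (Lema\^itre 1933; Misner and Sharp 1964)
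\begin{equation}\label{ein}
2R\ddot R+\dot R^2+k=-8\pi p(t)R^2,\qquad m'=4\pi\rho R^2R'.
\end{equation}
Here $\rho$ is the total density and $m=\frac12R(\dot R^2+k)$ is the Misner--Sharp mass. The first equation gives $\dot m=-4\pi pR^2\dot R$.

We describe each shell by a scaled radius and a scaled infall velocity,
\[
\xi=\frac{R}{\sqrt k\,R_h},\qquad U=\frac{HR-\dot R}{\sqrt k}.
\]
On substituting $-8\pi p=2\dot H+3H^2$ and $\dot R_h=\nu-1$, the first of equations (\ref{ein}) becomes
\begin{equation}\label{sys}
\partial_\tau\xi=\xi-U,\qquad
\partial_\tau U=-2\nu U+\frac{1+U^2}{2\xi}.
\end{equation}
This system is exact, and the cosmology enters it only through $\nu=HR_h$. We shall also use $W=U\sqrt\xi$, which obeys
\begin{equation}\label{W}
\partial_\tau W=\Big(\frac12-2\nu\Big)W+\frac1{2\sqrt\xi}.
\end{equation}

At $t=t_0$ we label the shells by $R=r$, with $r>r_0>0$, and prescribe smooth functions $k(r)$ and $U_0(r)=U(0,r)$. We call the data \emph{admissible} if
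\begin{enumerate}
\item[(a)] $0<k<1$, $k'\le0$, and $k\to0$ as $r\to\infty$;
\item[(b)] $U_0\ge0$ and $U_0'\le0$;
\item[(c)] some shell is \emph{crushed}, that is, reaches $R=0$ at a time $t_1<t_f$.
\end{enumerate}
Conditions (a) and (b) say that binding and infall weaken with distance. Condition (c) says that accretion takes place. The basic example is a mass $M_0$ placed in an undisturbed Hubble flow:
\begin{equation}\label{point}
k=2M_0/r,\qquad U_0=0,\qquad r_0=2M_0 .
\end{equation}
Then $m=M_0+\frac12H^2r^3$ initially, so the initial density is the cosmic one. We check (c) for this example in (VII). From now on the data are admissible.

\medskip\noindent{\bf (II) Ordering of the shells:}

By (\ref{sys}), $U>0$ for $\tau>0$, and so $e^{-\tau}\xi$ decreases. Equation (\ref{W}) then has two consequences. First, a solution can end at finite $\tau$ only through $\xi\to0$. Second, $W$ has a positive lower bound when $r$ is bounded and $\tau$ lies in a compact subset of $(0,\infty)$. On such sets $U\to\infty$ uniformly as $\xi\to0$.

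Differentiating (\ref{sys}) in $r$, and writing $B=(1+U^2)/(2\xi^2)$, we get
\begin{equation}\label{lin}
\partial_\tau\xi'=\xi'+(-U'),\qquad
\partial_\tau(-U')=B\xi'+\Big(\frac U\xi-2\nu\Big)(-U').
\end{equation}
The off-diagonal coefficients are positive. The inequalities $\xi'>0$ and $U'\le0$, which hold initially by (a) and (b), therefore persist, and $e^{-\tau}\xi'$ is non-decreasing.

It follows that if a shell survives until $\tau$, so does every shell outside it. Indeed, survival is an open condition, and the inner shell gives a positive lower bound on $\xi$ for the outer ones. For two surviving shells and $0\le\sigma\le\tau$ we have
\begin{equation}\label{gap}
|\xi(\sigma,r_1)-\xi(\sigma,r_2)|\le e^{\sigma-\tau}\,|\xi(\tau,r_1)-\xi(\tau,r_2)| .
\end{equation}

Also $\partial_\tau\ln R=\nu-U/\xi$ and $(U/\xi)'\le0$. Hence $R'/R\ge1/r$, so shells never cross and the metric is smooth wherever $R>0$. At fixed $t$, both $k$ and $HR-\dot R=\sqrt k\,U$ tend to zero as $r\to\infty$. In this sense the solution is asymptotic to the flat HDE universe.

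\medskip\noindent{\bf (III) The critical shell:}

Consider the following regions of the $(\xi,U)$ plane, with $\alpha>0$:
\[
\mathcal E=\{\xi>2,\ U<\xi/2\},\quad
Q^-_\alpha=\{\xi<\alpha<U\},\quad
Q^+_\alpha=\{U<\alpha<\xi\}.
\]
In $\mathcal E$ the variable $\xi$ increases, and on the side $U=\xi/2$
\[
\partial_\tau(U-\xi/2)=-\nu\xi+\frac1{2\xi}-\frac\xi8<0 .
\]
A shell that enters $\mathcal E$ therefore stays there and is never crushed. All shells with large $r$ start in $\mathcal E$.

On the line $U=\alpha$, the derivative $\partial_\tau U$ is a decreasing function of $\xi$, equal to $[1-(4\nu-1)\alpha^2]/(2\alpha)$ at $\xi=\alpha$. So a shell cannot leave $Q_\alpha^-$ while $(4\nu-1)\alpha^2<1$, and cannot leave $Q_\alpha^+$ while $(4\nu-1)\alpha^2>1$. In either quadrant $|\xi-\alpha|$ grows at least like $e^\tau$. A shell confined to $Q^-_\alpha$ is crushed, and a shell confined to $Q^+_\alpha$ enters $\mathcal E$.

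By (II), every crushed shell enters $Q^-_\alpha$ for arbitrarily small $\alpha$, so being crushed is an open condition on $r$. The crushed shells thus form an interval $(r_0,r_*)$ with $r_0<r_*<\infty$. We call $r_*$ the critical shell and mark its quantities with a star. It is never crushed. It never enters $\mathcal E$ either, since slightly smaller shells would then enter too.

Whenever $\xi_*$ is below a small fixed $\alpha$, we must have $U_*\le\xi_*$, for otherwise the shell would lie in some $Q^-_\beta$ with $\beta<\alpha$. Thus $\xi_*$ cannot decrease there. For every $c>0$ we conclude that
\begin{equation}\label{crit}
\inf_\tau\xi_*>0,\qquad \xi_*\le\max\{2,\,2U_*\}.
\end{equation}

Now let $c>1/4$ and put
\[
\lambda=(4c-1)^{-1/2}.
\]
The same argument shows that $\min(\xi_*,\alpha)$ is eventually non-decreasing for each $\alpha<\lambda$. With $Q^+$ in place of $Q^-$, it shows that $\max(\xi_*,\alpha)$ is non-increasing for each $\alpha>\lambda$. So $\xi_*$ has a limit $\ell\in(0,\infty)$. Equation (\ref{W}) gives $U_*\to\lambda^2/\ell$, and the limit $\ell-\lambda^2/\ell$ of $\partial_\tau\xi_*$ must vanish. Hence
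\begin{equation}\label{saddle}
(\xi_*,U_*)\to(\lambda,\lambda)\qquad(c>1/4).
\end{equation}

\medskip\noindent{\bf (IV) The horizons and the exact accretion rate:}

Let $c>0$ be arbitrary and $t_1\le t<t_f$. The surviving shells form an interval $(r_s,\infty)$. On the shell $r_s$ the quantity $e^{-\tau}\xi$ has fallen to zero. It is continuous in $r$ and decreasing in time, so on the present slice $\xi\to0$ and $U\to\infty$ as $r\downarrow r_s$. Thus $\xi$ maps the slice onto $(0,\infty)$.

Along an outgoing radial light ray,
\begin{equation}\label{ray}
\frac{dR}{dt}=\dot R+\sqrt{1-k}=-\sqrt k\,F,\qquad F=U-\nu\xi-g,\qquad g=\sqrt{\frac{1-k}{k}} .
\end{equation}
By (a) and (II), $F'<0$, and $F$ runs from $+\infty$ to $-\infty$ along the slice. It has exactly one zero $r_A(t)$, which depends smoothly on $t$. This is the apparent horizon, and the spheres inside it are future trapped. We define the BH mass by
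\[
M(t)=m(t,r_A)=\tfrac12R(t,r_A).
\]
In the trapped region $R$ decreases along every future causal curve, so no signal emerges from $R=0$. The cosmic apparent horizon is the first sphere with $\dot R=+\sqrt{1-k}$. It exists because $\dot R\to\infty$ as $r\to\infty$. It lies strictly outside $r_A$, where $\dot R=-\sqrt{1-k}$.

The BH region consists of the events from which no causal curve reaches a shell $r\ge r_*$. Outgoing radial rays increase $r$ fastest and do not cross one another. On each slice this region is therefore bounded by a sphere $R=R_E(t)\le R(t,r_*)$, which moves along an outgoing ray. This is the event horizon of the hole. We have $R_E>0$: since $F\to\infty$ as $R\to0$, locally uniformly in time, rays that start close enough to $R=0$ end there.

Write $u=-\sqrt{1-k(r_A)}$ for the value of $\dot R$ on the apparent horizon. Then
\[
\dot M=4\pi R^2(\rho R'\dot r_A-pu),\qquad 2\dot M=u+R'\dot r_A .
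\]
Eliminating $\dot r_A$ gives
\begin{equation}\label{rate}
\dot M=\frac{16\pi M^2|u|\,(\rho+p)}{1-32\pi M^2\rho},
\end{equation}
with $\rho$ taken on the horizon. Relations of this kind are known for marginally trapped tubes (Booth et al. 2006). In our case the denominator is positive. To see this, differentiate $R-2m=-R\sqrt k\,F\,(\sqrt{1-k}-\dot R)$ at $r_A$, which gives
\[
R'(1-8\pi\rho R^2)=-2R\sqrt k\,|u|F'>0 .
\]

\medskip\noindent{\bf Result 1.} \emph{For every $c>0$ and all admissible data, the solution has no shell crossings. For $t_1\le t<t_f$ each slice has exactly one BH apparent horizon, which encloses the singularity and is separated from the cosmic apparent horizon. The mass is positive and obeys (\ref{rate}), and $\dot M$ has the sign of $\rho+p$ on the horizon.}

\medskip\noindent{\bf (V) The limiting profile:}

Let $c>1/4$ and set $\nu=c$ in (\ref{sys}). The point $(\lambda,\lambda)$ is an equilibrium with Jacobian
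\[
\begin{pmatrix}1&-1\\-2c&1-2c\end{pmatrix}.
\]
The determinant is $1-4c<0$, so this is a saddle. Its unstable direction is $(1,-q_0)$, where $q_0=\sqrt{c^2+2c}-c>0$.

On either branch of the unstable manifold the pair $(\partial_\tau\xi,-\partial_\tau U)$ solves the linear system (\ref{lin}). Its components have a common sign near the saddle. They keep that sign, and $|\partial_\tau\xi|$ grows at least like $e^\tau$. So one branch runs to $\xi=\infty$, and the other reaches $\xi=0$ with $U\to\infty$.

The unstable manifold is therefore the graph of a smooth positive function $U=\Phi(\xi)$ on $(0,\infty)$, with $d\Phi/d\xi<0$ and $\Phi(0^+)=\infty$. It depends only on $c$ and satisfies
\begin{equation}\label{Phi}
(\xi-\Phi)\frac{d\Phi}{d\xi}=-2c\,\Phi+\frac{1+\Phi^2}{2\xi},\qquad \Phi(\lambda)=\lambda .
\end{equation}
Each of the equations
\begin{equation}\label{roots}
\Phi(x_A)-c\,x_A=g_*,\qquad \Phi(x_E)-x_E=g_*
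\end{equation}
has exactly one root, and $x_E<\lambda$. We put
\begin{equation}\label{mu}
\mu=\tfrac12\sqrt{k_*}\,x_A,\qquad \eta=\sqrt{k_*}\,x_E .
\end{equation}

The flow with $k\equiv k_*$, $\nu\equiv c$ and $U=\Phi(\xi)$ is itself an exact solution of (\ref{ein}). For $c\ne1$ it is self-similar, because $R_h$ is then linear in $t$.

\medskip\noindent{\bf (VI) The mass law for $c>1/4$:}

On each late slice write the actual solution as $U=\mathcal U(\tau,\xi)$ and $r=r(\tau,\xi)$. We first show that
\begin{equation}\label{conv}
r\to r_*,\qquad \mathcal U\to\Phi,\qquad \partial_\xi\mathcal U\to d\Phi/d\xi
\end{equation}
as $\tau\to\infty$, uniformly for $\xi$ in compact subsets of $(0,\infty)$. Take any $\tau_j\to\infty$ and $\xi_j\to\xi_\infty\in(0,\infty)$, and put $r_j=r(\tau_j,\xi_j)$. It suffices to obtain the three limits along a subsequence.

By (\ref{gap}) and (\ref{saddle}),
\begin{equation}\label{past}
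|\xi(\tau,r_j)-\xi_*(\tau)|\le Ce^{\tau-\tau_j},\qquad 0\le\tau\le\tau_j .
\end{equation}
At $\tau=0$ this gives $r_j\to r_*$.

Since $\partial_\tau\ln\xi=1-U/\xi$ is non-decreasing in $r$, the ratio $\xi(\tau,r_j)/\xi_*(\tau)$ lies between $1$ and its value at $\tau_j$. So $\xi(\tau,r_j)$ stays in a compact subset of $(0,\infty)$ that is independent of $j$. Because $\frac12-2\nu\le\frac12-2c<0$, equation (\ref{W}) then bounds $W$, and hence $U$, uniformly on these histories. The slope $q=-U'/\xi'\ge0$ satisfies, by (\ref{lin}),
\begin{equation}\label{ric}
\partial_\tau q=B+\Big(\frac U\xi-2\nu-1\Big)q-q^2 ,
\end{equation}
so it too is uniformly bounded.

Now shift time so that $\tau_j$ becomes $0$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a bounded solution $(\tilde\xi,\tilde U,\tilde q)$ of (\ref{sys}) and (\ref{ric}) on $(-\infty,0]$, with $\nu=c$ and with $\tilde\xi$ bounded away from zero. By (\ref{past}), $\tilde\xi\to\lambda$ as $\tau\to-\infty$. The only bounded solution of (\ref{W}) is
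\[
\tilde W(\tau)=\frac12\int_{-\infty}^\tau e^{-(2c-1/2)(\tau-\sigma)}\,\tilde\xi(\sigma)^{-1/2}\,d\sigma ,
\]
so $\tilde U\to\lambda$ as well. The limit thus lies on the unstable manifold, and $\tilde U(0)=\Phi(\xi_\infty)$.

The slope $\hat q=-(d\Phi/d\xi)(\tilde\xi)$ of that invariant curve also solves (\ref{ric}), and it lies between two positive constants. Combining the equations for $\tilde q$ and $\hat q$ gives
\[
\partial_\tau\Big(\frac{\tilde q}{\hat q}-1\Big)=-\Big(\frac B{\hat q}+\tilde q\Big)\Big(\frac{\tilde q}{\hat q}-1\Big).
\]
The damping coefficient has a positive lower bound, so a solution that is bounded on $(-\infty,0]$ vanishes. Hence $\tilde q=\hat q$, and (\ref{conv}) is proved.

We next locate the apparent horizon. Its position $\xi_A(\tau)$ solves
\begin{equation}\label{AH}
\mathcal U(\tau,\xi)-\nu\xi-g\big(r(\tau,\xi)\big)=0 .
\end{equation}
By (\ref{conv}) and monotonicity, $\xi_A\to x_A$. Therefore $M/R_h=\frac12\sqrt{k(r_A)}\,\xi_A\to\mu$.

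For the rate, note that $\partial_\xi r=1/\xi'$ and $\partial_\tau r=(U-\xi)/\xi'$ are $O(e^{-\tau})$ on compact sets, by (II). Also, at fixed $\xi$,
\[
\partial_\tau\mathcal U=-2\nu\,\mathcal U+\frac{1+\mathcal U^2}{2\xi}-(\xi-\mathcal U)\,\partial_\xi\mathcal U\to0
\]
by (\ref{conv}) and (\ref{Phi}), while $d\nu/d\tau\to0$ by (\ref{nu}). The $\xi$-derivative of the left side of (\ref{AH}) tends to $d\Phi/d\xi-c<0$. Implicit differentiation gives $d\xi_A/d\tau\to0$, and then $dr_A/d\tau\to0$. Consequently
\[
\dot M=\frac{d}{d\tau}\Big(\frac M{R_h}\Big)+(\nu-1)\frac M{R_h}\to(c-1)\mu .
\]

Finally we locate the event horizon. By (\ref{ray}), the variable $y=R/R_h$ obeys $dy/d\tau=\sqrt k\,(\xi-U+g)$ along outgoing rays. By (\ref{conv}) the right side converges, locally uniformly in $y>0$, to a strictly increasing function of $y$ whose zero is $\eta$. The critical shell tends to $y=\sqrt{k_*}\lambda>\eta$.

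Fix a small $\epsilon>0$. At late times a ray with $y\le\eta-\epsilon$ cannot rise above that level, whereas a ray with $y\ge\eta+\epsilon$ gets beyond the critical shell in finite $\tau$. So $R_E/R_h\to\eta$. Equations (\ref{ray}) and (\ref{roots}) then give $\dot R_E\to(c-1)\eta$.

\medskip\noindent{\bf Result 2.} \emph{For every $c>1/4$ and all admissible data, the flow converges to the profile $\Phi$ in the sense of (\ref{conv}). As $t\to t_f$,}
\begin{equation}\label{main}
\frac{M}{R_h}\to\mu,\qquad \dot M\to(c-1)\mu,\qquad
\frac{R_E}{R_h}\to\eta,\qquad \dot R_E\to(c-1)\eta .
\end{equation}
\emph{The constants $\mu,\eta>0$ are given by (\ref{mu}) and depend only on $c$ and $k_*$. In particular, for $c\neq1$ we have $d\ln M/d\ln R_h\to1$, whatever the size of the hole.}

\medskip\noindent{\bf (VII) The size of the coefficient:}

The profile can be bounded explicitly. For $0<\xi<\lambda$ put $f=\Phi-\xi>0$. Equation (\ref{Phi}) becomes
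\begin{equation}\label{f}
-\frac{d}{d\xi}(\xi f^2)=1-\frac{\xi^2}{\lambda^2}+4(1-c)\,\xi f .
\end{equation}
Define $\theta(\xi)>0$ by
\[
\xi f^2=\theta^2N,\qquad N=\frac{(\lambda-\xi)^2(\xi+2\lambda)}{3\lambda^2}.
\]
Since $-dN/d\xi=1-\xi^2/\lambda^2$, we obtain
\[
-N\frac{d\theta^2}{d\xi}=\Big(1-\frac{\xi^2}{\lambda^2}\Big)\big[1-\theta^2+4(1-c)\chi\theta\big],\qquad
\chi=\frac{\lambda\sqrt{\xi(\xi+2\lambda)}}{\sqrt3\,(\lambda+\xi)},
\]
where $0<\chi<\lambda/2$. The slope at the saddle gives
\[
\theta(\lambda^-)=\theta_1=\lambda\big(1-c+\sqrt{c^2+2c}\,\big).
\]

The positive root of the square bracket is monotone in $\chi$. It equals $1$ at $\chi=0$ and $\theta_1$ at $\chi=\lambda/2$. As $\xi$ decreases, $\theta$ moves towards this root, so $\theta$ stays between $1$ and $\theta_1$. For $c=1$ this gives $\theta\equiv1$, which is the Schwarzschild--de Sitter solution with mass parameter $(k_*/3)^{3/2}R_h$.

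The right side of (\ref{f}) is now known to be bounded, so $\theta_0=\theta(0^+)$ exists. It depends only on $c$ and lies between $1$ and $\theta_1$. As $k_*\to0$ we have $g_*\to\infty$ and $x_A\to0$, so (\ref{roots}) gives $x_Ag_*^2\to\frac23\lambda\theta_0^2$. Thus
\begin{equation}\label{small}
\mu=\frac{\theta_0^2\,k_*^{3/2}}{3\sqrt{4c-1}}\,\big(1+o(1)\big)\qquad(k_*\to0).
\end{equation}

For the data (\ref{point}), the fate of a shell depends only on
\[
\xi(0,r)=\frac{r^{3/2}}{\sqrt{2M_0}\,R_h(t_0)} .
\]
If this number is small and the shell survives until $\tau=1$, then $\xi(1,r)\le e\,\xi(0,r)$ and $W(1,r)\ge C\xi(0,r)^{-1/2}$. The shell then lies in $Q^-_\alpha$ with $\alpha$ small, and is crushed. So the crushed shells are those with $\xi(0,r)<\zeta$, where $\zeta\in(0,2]$ does not depend on $M_0$.

Condition (c) therefore holds exactly when $2M_0<\zeta R_h(t_0)$, and in that case $k_*^{3/2}=2M_0/(\zeta R_h(t_0))$. As $M_0/R_h(t_0)\to0$, equations (\ref{main}) and (\ref{small}) give
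\begin{equation}\label{factor}
\lim_{t\to t_f}\frac{M(t)/M_0}{R_h(t)/R_h(t_0)}=\frac{2\theta_0^2}{3\zeta\sqrt{4c-1}}+o(1).
\end{equation}
The late-time growth factor of a small hole is thus independent of its mass. A similar linearity in the seed mass is familiar from secondary infall of dust (Bertschinger 1985).

\medskip\noindent{\bf (VIII) The mass law for $c\le1/4$:}

Put $\delta=\frac12-2c\in[0,\frac12)$ and $I(\tau)=\exp\int_0^\tau(\frac12-2\nu)\,d\sigma$, so that $Ie^{-\delta\tau}$ has a positive limit. Equation (\ref{W}) gives
\begin{equation}\label{V}
W=IV,\qquad V(\tau,r)=W(0,r)+\frac12\int_0^\tau\frac{d\sigma}{I(\sigma)\sqrt{\xi(\sigma,r)}} .
\end{equation}
By (\ref{crit}), $\xi$ has a positive lower bound on $r\ge r_*$, and
\begin{equation}\label{up}
\xi_*\le\max\{2,\,(2W_*)^{2/3}\}.
\end{equation}

We have $W_*\to\infty$. For $\delta>0$ this is clear from (\ref{V}). For $\delta=0$, a bounded $V_*$ would make $\xi_*$ bounded by (\ref{up}), and $V_*$ would then grow linearly. By (\ref{crit}) it follows that $U_*\to\infty$, and that $F_*\ge(1-2\nu)U_*-g_*>0$ at late times.

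On a fixed shell $r>r_*$, inequality (\ref{gap}) gives $\xi\ge Ce^\tau$. Since $W=O((1+\tau)e^{\delta\tau})$, we get $U\to0$, and eventually $F<0$. Hence $r_A$ tends to $r_*$ from above. The horizon condition $F=0$ reads
\begin{equation}\label{hor}
W(\tau,r_A)=\nu\,\xi_A^{3/2}+g(r_A)\,\xi_A^{1/2}.
\end{equation}

Suppose $c<1/4$. Then $V$ converges uniformly on $[r_*,r_*+1]$ to a positive continuous function. So $W(\tau,r_A)\sim Ce^{\delta\tau}$, and (\ref{hor}) gives $\xi_A\sim Ce^{(1-4c)\tau/3}$.

Suppose $c=1/4$. The quantity $\xi_*^{3/2}$ obeys $\partial_\tau\xi_*^{3/2}=\frac32(\xi_*^{3/2}-W_*)$ and stays positive for ever. Since $V_*$ increases, this forces
\[
\xi_*^{3/2}(\tau)\ge\frac32\int_\tau^\infty e^{-3(\sigma-\tau)/2}\,W_*\,d\sigma\ge CV_*(\tau).
\]
Together with (\ref{up}) this gives $\xi_*\asymp V_*^{2/3}$. So $dV_*/d\tau\asymp V_*^{-1/3}$ and $V_*\asymp\tau^{3/4}$.

Since $r_A>r_*$, we have $V(\tau,r_A)\le V_*(\tau)+O(1)$, and (\ref{hor}) gives $\xi_A=O(\tau^{1/2})$. By (\ref{gap}), the shell $r_A(\tau)$ satisfies
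\[
0\le\xi(\sigma,r_A)-\xi_*(\sigma)\le C\tau^{1/2}e^{\sigma-\tau}\qquad(0\le\sigma\le\tau).
\]
Inserting this in (\ref{V}) yields $V(\tau,r_A)=V_*(\tau)+O(\tau^{1/2})\asymp\tau^{3/4}$. Hence $\xi_A\asymp\tau^{1/2}$.

In both cases (\ref{up}) gives $\xi_*=O(\xi_A)$, so $R_E\le R(t,r_*)=O(M)$. It remains to use $R_h\sim Ce^{-(1-c)\tau}$.

\medskip\noindent{\bf Result 3.} \emph{For all admissible data, as $t\to t_f$,}
\begin{equation}\label{low}
M\asymp R_h\sqrt{\ln\frac{R_h(t_0)}{R_h}}\quad\Big(c=\frac14\Big),\qquad
M\sim C\,R_h^{\frac{2+c}{3(1-c)}}\quad\Big(c<\frac14\Big).
\end{equation}
\emph{In both cases $M\to0$ and $R_E\to0$, but $M/R_h\to\infty$. The range $c>1/4$ in Result 2 is therefore optimal.}

\section{Thermodynamical analysis of the accreting BH}

We take the generalized entropy, in Planck units, to be
\[
S=\pi R_E^2+\pi R_h^2+S_{\rm fl},\qquad t_1\le t<t_f .
\]
Here $S_{\rm fl}$ is the entropy of the fluid between the BH event horizon and an outer boundary. That boundary may be a comoving sphere, or an ingoing null surface such as a cosmic event horizon. The flow is adiabatic, so each shell keeps its entropy, which we take to be non-negative. Shells can only leave the region, and so $S_{\rm fl}$ never increases. For a cold fluid, $S_{\rm fl}=0$.

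Let $c\ge1$. Equations (\ref{bg}) and (\ref{nu}) give
\[
\frac{d\ln|p|}{d\tau}=3-2\nu-\frac{c^2}{\nu^2}<3-3c^{2/3}\le0 ,
\]
where we used the arithmetic--geometric mean inequality and $\nu>c\ge c^{2/3}$. Since $p<0$, this means $\dot p>0$. Energy conservation can be written as
\[
\partial_t\big[(\rho+p)R^2R'\big]=\dot p\,R^2R' .
\]
So if $\rho+p\ge0$ at $t_0$, as holds for (\ref{point}), then $\rho+p>0$ everywhere afterwards. Result 1 gives $\dot M>0$.

A future causal curve that starts in $R<2M$ now remains there, because its radius falls while $2M$ grows. In particular a trapped shell keeps $\dot R<-\sqrt{1-k}$, and it is crushed because $t_f=\infty$. No such curve can therefore reach $r\ge r_*$, and we conclude that $R_E\ge2M$. Equation (\ref{ray}) gives $\dot R_E\ge0$, in agreement with the area theorem (Hawking 1971). Also $\dot R_h=\nu-1>0$.

Now let $c<1$. Then $R_h\to0$, and $R_E\to0$ by Results 2 and 3. Both radii are positive at $t_1$, so $S(t)<S(t_1)$ for $t$ close to $t_f$.

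\medskip\noindent{\bf Result 4.} \emph{For a cold fluid with admissible data and $\rho+p\ge0$ initially, $S$ is non-decreasing on $[t_1,t_f)$ if and only if $c\ge1$. For $c<1$, no non-negative conserved fluid entropy can restore the law. Both statements remain true if the term $\pi R_h^2$ is omitted.}

\medskip
Biswas et al. (2010) concluded that the law survives in the phantom era. They counted a different entropy, that of the fluid inside the hole at the horizon temperature. A conflict between the law and black holes in a phantom universe was noted in the test-fluid approximation by Izquierdo and Pav\'on (2006).

\section{Conclusion}

With backreaction included, the radius of the cosmic event horizon controls the final evolution of a BH that accretes comoving HDE. For $c>1/4$ the mass becomes proportional to $R_h$, and the two free functions in the data are forgotten except for the single number $k_*$. For $c\le1/4$ the mass follows (\ref{low}). The values $0.21\le c\le2.1$ collected by Biswas et al. (2010) include all these regimes.

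The outcome differs from the test-fluid prediction in three ways. For $c>1$, even an arbitrarily small hole ends up growing linearly in time. For $1/4<c<1$ the mass does vanish linearly at the Big Rip, but by (\ref{factor}) small holes keep their mass ratios and do not approach a common mass. For $c\le1/4$ the linear law fails. The merger of horizons found by Gao et al. (2011) for $k=0$ does not occur for admissible data.

Section 2 applies unchanged to a geodesic fluid with $\nu\equiv c$. It therefore covers backgrounds with any constant $w<-1/3$, with $c=-2/(1+3w)$, and the threshold is then $w=-3$. For $-3<w<-1$ it provides self-similar holes that shrink towards the Big Rip, and shows that they are attractors. This answers the analogue, for zero sound speed, of the question of Carr et al. (2010). It does not settle their barotropic case.

The holographic formula (\ref{hde}) does not fix the local behaviour of the fluid, and comoving flow is an additional assumption. Sound speed and angular momentum are absent here, and either could slow the infall onto astrophysical holes considerably. Hawking radiation is also neglected. Moreover, (\ref{rate}) and (\ref{main}) show that for small holes $32\pi M^2\rho$ tends on the horizon to $2(c-1)\mu+o(\mu)$. For $1/4<c<1$ the local density thus becomes negative. This parallels the negative mass that clustering phantom energy contributes to haloes (Creminelli et al. 2010). Whether the locking of $M$ to $R_h$ persists for a nonzero sound speed remains open.

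\section*{References}
\begin{flushleft}\small
Babichev, E., Dokuchaev, V., Eroshenko, Yu. 2004, Phys. Rev. Lett. 93, 021102.\\
Babichev, E., Dokuchaev, V., Eroshenko, Yu. 2013, Phys. Usp. 56, 1155; arXiv:1406.0841.\\
Bertschinger, E. 1985, Astrophys. J. Suppl. 58, 39.\\
Biswas, R., Mazumder, N., Chakraborty, S. 2010, arXiv:1006.3130.\\
Bondi, H. 1952, Mon. Not. R. Astron. Soc. 112, 195.\\
Booth, I., Brits, L., Gonzalez, J. A., Van Den Broeck, C. 2006, Class. Quantum Grav. 23, 413.\\
Cadoni, M., de Lima, L., Pitzalis, M., Rodrigues, D. C., Sanna, A. P. 2026, arXiv:2601.03296.\\
Carr, B. J., Harada, T., Maeda, H. 2010, arXiv:1003.3324.\\
Cohen, A. G., Kaplan, D. B., Nelson, A. E. 1999, Phys. Rev. Lett. 82, 4971.\\
Creminelli, P., D'Amico, G., Nore\~na, J., Senatore, L., Vernizzi, F. 2010, JCAP 03, 027; arXiv:0911.2701.\\
Croker, K. S. et al. 2026, arXiv:2609.38303.\\
Faraoni, V., Rinaldi, M. 2026, arXiv:2608.21222.\\
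Gao, C., Chen, X., Faraoni, V., Shen, Y.-G. 2008, arXiv:0802.1298.\\
Gao, C., Chen, X., Shen, Y.-G., Faraoni, V. 2011, arXiv:1110.6708.\\
Hawking, S. W. 1971, Phys. Rev. Lett. 26, 1344.\\
Izquierdo, G., Pav\'on, D. 2006, Phys. Lett. B 639, 1.\\
Lema\^itre, G. 1933, Ann. Soc. Sci. Bruxelles A 53, 51.\\
Li, M. 2004, Phys. Lett. B 603, 1.\\
Lim, E. A., Sawicki, I., Vikman, A. 2010, JCAP 05, 012.\\
Maeda, H., Harada, T., Carr, B. J. 2008, Phys. Rev. D 77, 024023; arXiv:0707.0530.\\
Marra, V., P\"a\"akk\"onen, M. 2012, JCAP 01, 025; arXiv:1105.6099.\\
Michel, F. C. 1972, Astrophys. Space Sci. 15, 153.\\
Misner, C. W., Sharp, D. H. 1964, Phys. Rev. 136, B571.\\
Perlmutter, S. et al. 1999, Astrophys. J. 517, 565.\\
Riess, A. G. et al. 1998, Astron. J. 116, 1009.\\
Sun, C.-Y. 2008, arXiv:0812.2996.
\end{flushleft}

\end{document}
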